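\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Steer}{\mathsf{Steer}}
\newcommand{\A}{\mathsf{A}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Finding Perfectly Friendly Bisections of Random Graphs in Quasipolynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

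\begin{document}

\begin{abstract}
We give a quasipolynomial time algorithm which, with high probability, splits $\mathbb{G}(n,1/2)$ into two halves so that every vertex has more neighbors in its own half than in the other. More generally, for $1\le H\le n^c$ it achieves a surplus of $H$ at every vertex in time $\exp((H\log n)^{O(1)})$. We also show that for $H\ge(\log n)^2$, polynomials of degree $o(H^2/\log n)$ cannot achieve surplus $H$. Minzer, Sah, and Sawhney obtained these partitions by a nonconstructive, computer-assisted second moment argument. Our proof uses no moment computation. Its main ingredient is a method for steering local search in a prescribed direction without violating any constraint.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about the algorithmic problem of dividing a random graph into two equal parts so that every vertex prefers its own part. We measure the preference as in \cite{MSS}.

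\begin{definition}
An \emph{equipartition} of a graph is a partition of its vertices into two parts whose sizes differ by at most one. It is \emph{$H$-friendly} if every vertex has at least $H$ more neighbors in its own part than in the other part.
\end{definition}

Subject to a numerical hypothesis which they checked by computer, Minzer, Sah, and Sawhney \cite{MSS} proved that the largest $H$ for which $\mathbb{G}(n,1/2)$ has an $H$-friendly equipartition is $(\gamma+o(1))\sqrt n$, where $\gamma\approx.17566$. Their proof gives no way to find the partition. As far as we know, no algorithm with running time $2^{o(n)}$ was known even for $H=0$. Our main theorem gives one that runs in quasipolynomial time.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ and a randomized algorithm with the following property. Given an integer $1\le H\le n^c$ and $G\sim\mathbb{G}(n,1/2)$, the algorithm runs in time $\exp((H\log n)^C)$ and with high probability outputs an $H$-friendly equipartition of $G$.
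\end{theorem}

\begin{remark}
Running the algorithm on the complement of $G$ gives an equipartition in which every vertex has at least $H$ more neighbors in the \emph{other} part. The restriction $H\le n^c$ costs nothing algorithmically: for larger $H$, exhaustive search obeys the same time bound once $C\ge 1/c$.
\end{remark}

Theorem~\ref{thm:main} also gives a proof that perfectly friendly bisections exist which is unconditional and needs no computer assistance. The partitions it finds can be isolated: for $H\ge(\log n)^2$, any two $H$-friendly equipartitions differ on $\Omega(H^2/\log n)$ vertices (Lemma~\ref{lem:isolated}). This leads to a lower bound for low-degree polynomials.

\begin{theorem}\label{thm:lower}
Let $H\ge(\log n)^2$ and $1\le D=o(H^2/\log n)$. Let $P_1,\ldots,P_n$ be polynomials of degree at most $D$ in the edge indicators of $G\sim\mathbb{G}(n,1/2)$, with $\E\sum_iP_i^2=O(n)$. Then the probability that $\min_i|P_i|\ge1$ and the signs of the $P_i$ define an $H$-friendly equipartition is $o(1)$.
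\end{theorem}

Degree $D$ is commonly used as a heuristic proxy for running time $\exp(\widetilde O(D))$. Under that heuristic, the two theorems say that for $H\ge(\log n)^2$ the logarithm of the optimal running time is $H^{\Theta(1)}$. We do not obtain polynomial time for constant $H$, and our constant $C$ is large. We also leave open the complexity of the case $H=\Theta(\sqrt n)$.

\subsection{Background on finding friendly partitions}
F\"uredi conjectured in 1988 that $\mathbb{G}(n,1/2)$ has a bisection in which all but $o(n)$ vertices are friendly. Ferber, Kwan, Narayanan, Sah, and Sawhney \cite{FKNSS} proved this with an efficient algorithm. Anastos, Cooley, Kang, and Kwan \cite{ACKK} gave algorithms for bounded degree graphs and sparse random graphs, again allowing exceptional vertices. Dandi, Gamarnik, and Zdeborov\'a \cite{DGZ} located the threshold for $H$ when $o(n)$ exceptions are permitted. The exceptions were removed in \cite{MSS}. Both \cite{DGZ} and \cite{MSS} rest on the second moment method, and the authors of \cite{ACKK} asked whether bisections without exceptions can be found in polynomial time. Theorem~\ref{thm:main} answers this for $\mathbb{G}(n,1/2)$ with quasipolynomial in place of polynomial.

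In the other direction, Behrens, Arpino, Kivva, and Zdeborov\'a \cite{BAKZ} predicted that a surplus of order $\sqrt n$ is hard to achieve, and this was raised as an open question in \cite{MSS}. Huang and Sellke \cite{HS} proved the corresponding hardness statement for polynomials of degree $o(n)$ in the Sherrington--Kirkpatrick model. Theorem~\ref{thm:lower} is an adaptation of their argument to smaller $H$. Related obstructions to finding isolated solutions of the binary perceptron appear in work of Gong, Huang, Li, and Sellke \cite{GHLS}.

\subsection{Discussion of techniques}
Write the graph as a $\pm1$ matrix $J$ and the partition as a vector $x\in\{\pm1\}^n$. We need all of the \emph{margins} $x_i(Jx)_i$ to be large, and we need $x$ to be balanced. Local search for the energy $x^\top Jx$ makes the margins nonnegative, but it typically leaves an imbalance of order $\sqrt n$. Correcting the imbalance creates unfriendly vertices, and fixing those restarts the search. We have no control over where the search then goes. Our solution is to treat local search as a black box and to act only on its input.

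\subsubsection{Steering}
Let $x$ be the output on $J$, and let $y$ be the output on a matrix $J'$ obtained by resampling about $\theta n$ entries, where $\theta$ is small. A good local optimum has few small margins; this is the pseudogap of spin glass theory (see \cite{MW}). So $y$ is almost always a local optimum for $J$ as well. However, $y$ cannot almost always equal $x$, because each of the two vectors has noticeably more energy on its own matrix than on the other. This observation is a discrete form of Gaussian integration by parts. It forces $y$ to move in a direction determined by the new entries, and we are free to choose those entries.

We iterate this recursively. For $K$ at least $\log n$ and a random vector $b$, we obtain in time $\exp(K^{O(1)})$ an exact local optimum with $\ip{x,b}\ge K\sqrt n$ (Theorem~\ref{thm:steer}). The idea of controlling a black box through small changes to its random input is related in spirit to computational concentration of measure \cite{EMM}, though we use no result from that work.

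\subsubsection{Balancing}
After a random change of signs, balance means that $\ip{x,d}\approx0$ for a uniformly random $d$. We choose $b$ to be slightly correlated with $d$. Borell's reverse hypercontractive inequality shows that for almost every $d$ this cancels most of the imbalance. The remaining error comes from the fluctuations of the output. We find a scale at which the output is very spread out, and use Talagrand's minoration for Bernoulli processes to remove the error one block of coordinates at a time.

\subsubsection{Repairing}
We are left with a small set $S$ of vertices whose margins are inadequate, and we guess this set. We hide part of each row indexed by $S$ from the search, in such a way that every other margin moves by at most two. Then we steer toward the hidden entries. A second use of reverse hypercontractivity shows that this works except with a probability small enough for a union bound over $S$.

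\subsection{Notation}
Throughout, $n$ is large and $L=\lceil\log n\rceil$. Implicit constants are absolute unless stated otherwise. Let $\mc J$ be the set of symmetric $n\times n$ matrices with zero diagonal and all other entries $\pm1$. For $x\in\{\pm1\}^n$ and a matrix $J$, the \emph{margin} at $i$ is $m_i(x,J)=x_i(Jx)_i$. We fix a constant $C_0\ge1$ such that a uniform $J\in\mc J$ has operator norm $\|J\|\le C_0\sqrt n$ with probability at least $1-e^{-n}$ \cite[Section~4.4]{Ver}.

We write $\ip{x,y}_V=\sum_{i\in V}x_iy_i$, and $\dist$ denotes Hamming distance. For a sign vector $g$ and $|\lambda|\le1$, the notation $b\sim N_\lambda(g)$ means that the $b_i$ are independent signs with means $\lambda g_i$. The inequalities of Chernoff, Hoeffding, and Bernstein are used freely.

\subsection{Organization of the paper}
Section~\ref{sec:steer} proves the steering theorem. Section~\ref{sec:setup} describes the algorithm and reduces Theorem~\ref{thm:main} to two lemmas. Section~\ref{sec:tools} collects the inequalities needed for these lemmas, which are proved in Sections~\ref{sec:balance} and~\ref{sec:repair}. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.

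\section{Steering Local Optima via Resampling}\label{sec:steer}

The goal of this section is the following result.

\begin{theorem}\label{thm:steer}
There is $c_1>0$ such that for all integers $L\le h\le K\le n^{c_1}$ there is a randomized algorithm $\Steer(J,b)$, running in time $\exp(K^{O(1)})$, with the following property. If $J\in\mc J$ and $b\in\{\pm1\}^n$ are uniform and independent, then with high probability its output $x\in\{\pm1\}^n$ satisfies:
\begin{enumerate}[label=\textup{\textbf{S\arabic*}}]
\item\label{S1} $m_i(x,J)\ge0$ for all $i$;
\item\label{S2} at most $h^6$ vertices have $m_i(x,J)<h$;
\item\label{S3} $\ip{x,b}\ge K\sqrt n$.
\end{enumerate}
\end{theorem}

We use the parameters
\begin{gather*}
k=K^6,\qquad \tau=k^3,\qquad t_*=h+4\tau,\qquad N=t_*^6,\qquad \theta=N^{-3},\qquad r=\tau/\theta,\\
Q=k^2\sqrt n,\qquad \mu=\theta\sqrt n,\qquad B=L\sqrt{\theta n},
\end{gather*}
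and we choose $c_1$ so that $r\le n^{1/10}$. In particular $\mu\ge n^{2/5}$ and $2B\le Q$.

\subsection{Local optima with few small margins}

\begin{lemma}\label{lem:base}
There is a deterministic algorithm, running in time $n^{O(t_*^2)}$, whose output $x$ on a uniform $J\in\mc J$ satisfies the following with probability at least $1-n^{-20}$:
\begin{equation}\label{eq:base}
x^\top Jx\ge n^{3/2},\qquad\min_im_i(x,J)\ge0,\qquad\#\{i:m_i(x,J)\le t\}\le t^6\ \text{ for }t\in\{h,t_*\}.
\end{equation}
\end{lemma}
\begin{proof}
For $i=1,\ldots,n$ in turn let $x_i=\sgn\sum_{j<i}J_{ij}x_j$, with $\sgn0=1$. Then $x^\top Jx$ is twice the sum of the absolute values of independent simple random walks of lengths $0,\ldots,n-1$. Its mean is $(\frac43\sqrt{2/\pi}+o(1))n^{3/2}$, and $\frac43\sqrt{2/\pi}>1.06$. So it exceeds $n^{3/2}$ with probability $1-e^{-\Omega(n)}$.

Now repeatedly flip any set of at most $34t_*^2$ coordinates whose flip increases $x^\top Jx$. This stops within $n^2$ steps. Flipping $T$ changes the energy by
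\[4\sum_{i,j\in T}J_{ij}x_ix_j-4\sum_{i\in T}m_i(x,J).\]
Taking $|T|=1$ shows that the final margins are nonnegative. Fix $t\in\{h,t_*\}$ and let $q=34t^2$. It remains to show that, with probability at least $1-n^{-30}$, for every set $S$ of size $t^6$ and all signs $(x_i)_{i\in S}$ there is $T\subseteq S$ with $|T|\le q$ and $\sum_{i,j\in T}J_{ij}x_ix_j>qt$.

Fix $S$ and the signs, so that the $\tilde J_{ij}=J_{ij}x_ix_j$ are independent uniform signs. Take any $q$-subset of $S$ and split it into halves $I,I'$ of size $a=17t^2$. Let $T$ consist of $I$ and those $j\in I'$ with $\sum_{i\in I}\tilde J_{ij}>0$. The pairs between $I$ and $T\cap I'$ contribute an amount with mean at least $a^{3/2}/\sqrt2$ and variance $O(a^2)$ to $\sum_{i,j\in T}\tilde J_{ij}$. The other pairs contribute an amount with mean $0$ and variance $O(a^2)$. So the sum is at least $a^{3/2}/2>qt$ with probability at least $1/2$.

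Choose a prime $p\in[t^6/(2q),t^6/q]$, noting that $p\ge q$. Identify part of $S$ with $[q]\times\mathbb F_p$. The graphs of the affine functions are $p^2\gtrsim t^6L^2$ sets of size $q$, any two of which share at most one vertex. They give independent trials, so all of them fail with probability at most $2^{-p^2}$. A union bound over at most $(2n)^{t^6}$ choices of $S$ and signs finishes the proof.
\end{proof}

\subsection{The recursion}
We generate independent \emph{seeds} $\xi_1,\ldots,\xi_r$. The seed $\xi_j$ consists of a set $E_j$ containing each pair of vertices independently with probability $\theta/n$, together with a uniform orientation $u\to v$ and a uniform sign $w_{uv}$ for each pair in $E_j$. Define $w^{j}\in\mathbb Z^n$ by $w^j_u=\sum_{v:\,u\to v}w_{uv}$, and let $w^{\le j}=w^1+\cdots+w^j$. Call the seeds \emph{regular} if each vertex lies in at most $2\tau$ pairs of $E_1,\ldots,E_r$, counted with multiplicity. This holds with probability at least $1-n^{-20}$.

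We define procedures $\A_0,\ldots,\A_r$. Each returns a vector $x$ and a set $T$ with $|T|\le N$, and the output may be marked as \emph{certified}. The procedure $\A_0(J)$ computes $x$ by Lemma~\ref{lem:base}. If \eqref{eq:base} holds, it returns $x$ and $T=\{i:m_i(x,J)\le t_*\}$, certified. Otherwise it returns $x$ and $T=\emptyset$, uncertified. For $j\ge1$, the procedure $\A_j(J)$ is as follows.
\begin{enumerate}[label=\textbf{Alg\arabic*}]
\item Compute $(x,T)=\A_{j-1}(J)$.
\item Choose a uniform sign $\eps$. Form $J'$ from $J$ by setting $J'_{uv}=J'_{vu}=\eps w_{uv}x_v$ for each pair $u\to v$ of $E_j$. Compute $(y,T')=\A_{j-1}(J')$.
\item Call the step \emph{admissible} if both outputs are certified and no pair of $E_j$ meets $T\cup T'$. If the step is admissible and $\ip{y,w^{\le j}}>\ip{x,w^{\le j}}$, return $(y,T')$. Otherwise return $(x,T)$. The returned output keeps its mark.
\end{enumerate}
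All calls at level $j$ use the same seed $\xi_j$, but each uses a fresh sign $\eps$.

\begin{lemma}\label{lem:invariant}
For uniform $J$, the output $(x,T)$ of $\A_j(J)$ is certified with probability at least $1-n^{-20}$. If it is certified and the seeds are regular, then $x$ satisfies \ref{S1} and \ref{S2}, and $x^\top Jx\ge n^{3/2}/2$.
\end{lemma}
\begin{proof}
A certified output is never replaced by an uncertified one, which gives the first assertion. By induction, a certified output equals $\A_0(J^\circ)$ for some $J^\circ$ that differs from $J$ only on pairs of $E_1\cup\cdots\cup E_j$ disjoint from $T$. So the margins on $T$ are the same for $J$ as for $J^\circ$. Each other margin exceeds $t_*-4\tau=h$. Finally, at most $\tau n$ pairs have changed, so the energy has changed by at most $4\tau n$.
\end{proof}

Let $J$ be uniform, and let $F_j=\ip{x,w^{\le j}}$ where $(x,T)=\A_j(J)$. Let $\Phi$ be the function with $\Phi(0)=0$ whose derivative is $1$ on $(-\infty,4Q]$, is $0$ on $[5Q,\infty)$, and is linear in between. The key estimate is that $\E\Phi(F_j)$ keeps growing until $F_j$ is usually large.

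\begin{lemma}\label{lem:increment}
Uniformly in $1\le j\le r$,
\[\E\Phi(F_j)\ge\E\Phi(F_{j-1})+\mu\Big(\frac{\P[F_{j-1}\le Q]}{128}-o(1)\Big).\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:steer} given Lemma~\ref{lem:increment}]
Let $j$ be uniform in $\{0,\ldots,r-1\}$. We have $F_0=0$, $\Phi\le5Q$, and $r\mu=\tau\sqrt n$. Summing Lemma~\ref{lem:increment} therefore gives
\[\P[F_j\le Q]\le640k^2/\tau+o(1)=o(1).\]
By regularity and Hoeffding's inequality, $\|w^{\le j}\|_\infty\le K^9L$ with high probability. Given $j$ and the seeds, let $b'$ have independent $\pm1$ coordinates with means $w_i^{\le j}/(K^9L)$, truncated to $[-1,1]$. With high probability the output $x$ of $\A_j(J)$ then satisfies
\[\ip{x,b'}\ge Q/(K^9L)-L\sqrt n\ge K\sqrt n.\]
By Lemma~\ref{lem:invariant} it also satisfies \ref{S1} and \ref{S2} with high probability.

The joint law of $j$, the seeds, and $b'$ is unchanged if we negate $b'_i$ together with all the signs $w_{iv}$ on pairs oriented out of $i$. We define $\Steer(J,b)$ to sample $j$, the seeds, and $b'$, apply this negation at each $i$ with $b'_i\ne b_i$, and run $\A_j(J)$. When $b$ is uniform, this reproduces the experiment above with $b$ in place of $b'$. The running time is $2^rn^{O(t_*^2)}$.
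\end{proof}

\subsection{The gain at one level}

\begin{proof}[Proof of Lemma~\ref{lem:increment}]
We use the notation in the definition of $\A_j(J)$, and write $E=E_j$. Let $\mc A$ be the event that the step is admissible.

Condition on the earlier seeds, on $(J,x,T)$, and on the oriented set $E$. Then $\eps$ and the entries $(J'_e)_{e\in E}$ are independent uniform signs. So $J'$ is simply $J$ with the entries in $E$ resampled. This has two consequences.
\begin{itemize}
\item The joint law of the earlier seeds, the oriented set $E$, and the two triples $(J,x,T)$ and $(J',y,T')$ is invariant under exchanging the triples.
\item The sign $\eps$ and the orientations are uniform, and they are independent of the earlier seeds, the two triples, and the unoriented set $E$.
\end{itemize}
Since $E$ is independent of $T$, the symmetry gives $\P[\mc A^c]\le2N\theta+2n^{-20}$.

Let $F_x=\ip{x,w^{\le j-1}}$ and $F_y=\ip{y,w^{\le j-1}}$, and let $D=F_y-F_x$ and $\alpha=\ip{x,w^j}$. Define
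\[\Delta=\sum_{u\to v}(y_u-x_u)J'_{uv}x_v,\qquad\Delta^*=\sum_{u\to v}(x_u-y_u)J_{uv}y_v,\qquad Y=\Delta+\Delta^*,\]
where the sums are over $E$. Exchanging the triples sends $(D,\Delta)$ to $(-D,\Delta^*)$. By construction $F_{j-1}=F_x$ and
\[F_j=F_x+\alpha+\one_{\mc A}(D+\eps\Delta)_+.\]

\emph{Step 1: isolating the gain.} Let $\psi(t)=\min(t_+,Q)$. Let $\omega$ be the function which is $1$ on $(-\infty,Q]$, is $0$ on $[2Q,\infty)$, and is linear in between. Write $\omega_x=\omega(F_x)$ and $\omega_y=\omega(F_y)$. If $\alpha\le Q$, then the definition of $\Phi$ gives
\[\Phi(F_j)\ge\Phi(F_x+\alpha)+\one_{\mc A}\,\omega_x\psi(D+\eps\Delta).\]
Given $x$ and $F_x$, the variable $\alpha$ is a sum of independent symmetric terms of total variance at most $\theta n$. Hence $\P[\alpha>Q]\le n^{-10}$. Since $\Phi'$ is $Q^{-1}$-Lipschitz, we also have $\E\Phi(F_x+\alpha)\ge\E\Phi(F_x)-\theta n/Q$, and $\theta n/Q=o(\mu)$. The average of $\psi(D+\eps\Delta)$ over $\eps$ is at least half of $\psi(D+|\Delta|)$, and so is at least $\frac14(\psi(D+\Delta)+\psi(D))$. Therefore
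\begin{equation}\label{eq:gain}
\E\Phi(F_j)\ge\E\Phi(F_{j-1})+\tfrac14\mc G-o(\mu),\qquad\text{where }\ \mc G=\E\big[\one_{\mc A}\,\omega_x(\psi(D+\Delta)+\psi(D))\big].
\end{equation}

\emph{Step 2: symmetrizing.} Let $\omega_0=\min(\omega_x,\omega_y)$ and $z=|\omega_x-\omega_y|$. Since $\psi$ is subadditive,
\[\omega_x\psi(D+\Delta)+\omega_y\psi(-D+\Delta^*)\ge\omega_0\psi(Y).\]
If $D\ge0$, then $\omega_x\ge z$ and $\psi(D)\ge Qz$. The case $D\le0$ is symmetric. So in both cases
\[\omega_x\psi(D)+\omega_y\psi(-D)\ge Qz^2\ge Bz-B^2/(4Q).\]
Add $\mc G$ to its image under the exchange, and use $\psi(Y)\ge\min(Y_+,2B)$. Removing the indicator of $\mc A$ then costs at most $3B\,\P[\mc A^c]$. Since $BN\theta=\mu L/\sqrt N$ and $B^2/Q=\mu L^2/k^2$, we obtain
\begin{equation}\label{eq:sym}
2\mc G\ge\E\big[\omega_0\min(Y_+,2B)+Bz\big]-o(\mu).
\end{equation}

\emph{Step 3: comparing $Y$ with the loss of energy.} Define
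\[A_x=\sum_{u<v}x_ux_v(J_{uv}-J'_{uv}),\qquad A_y=\sum_{u<v}y_uy_v(J'_{uv}-J_{uv}).\]
Call a pair \emph{changed} if $J$ and $J'$ differ on it. Let $\mc F$ be the information consisting of the earlier seeds and $(J,J',x,y)$. Let $\mc T$ be the $\mc F$-measurable event that $\|J\|\le C_0\sqrt n$, that at most $\theta n$ pairs are changed, and that $|A_x|,|A_y|\le B$. Given $(J,x)$, the sum $A_x$ has independent bounded terms, variance $O(\theta n)$, and mean
\begin{equation}\label{eq:energy}
\E[A_x\mid J,x]=\frac{\theta}{2n}\,x^\top Jx.
\end{equation}
By Bernstein's inequality and symmetry, $\P[\mc T^c]\le n^{-10}$. We claim that on $\mc T$,
\begin{equation}\label{eq:Y}
\E[\min(Y_+,2B)\mid\mc F]\ge\frac{A_x+A_y}4-\frac\mu{32}-n^{-10}.
\end{equation}

Given $\mc F$, every changed pair lies in $E$. Each unchanged pair lies in $E$ independently with probability $p'=\frac{\theta/(2n)}{1-\theta/(2n)}\le\theta/n$, and the orientations are uniform. Thus $Y$ is a sum of independent terms bounded by $4$. Write $Y=Y_1+Y_2$, where $Y_1$ is the contribution of the changed pairs. Let $R=\{i:x_i\ne y_i\}$.

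A changed pair $u\to v$ contributes $4J_{uv}x_ux_v$ to $Y$ if $u\in R$ and $v\notin R$, and contributes $0$ otherwise. It contributes $4J_{uv}x_ux_v$ to $A_x+A_y$ if exactly one endpoint is in $R$, and $0$ otherwise. Hence $\E[Y_1\mid\mc F]=(A_x+A_y)/2$. An unchanged pair of $E$ contributes $-4J_{uv}x_ux_v$ to $Y$ if both endpoints are in $R$, and $0$ otherwise. Hence on $\mc T$,
\[|\E[Y_2\mid\mc F]|\le4p'\big(\tfrac12C_0\sqrt n\,|R|+\theta n\big)\le2C_0\mu|R|/n+4\theta^2.\]
Since $Y_+=(Y+|Y|)/2$, we have
\[\E[Y_+\mid\mc F]=\tfrac14(A_x+A_y)+\tfrac12\E\big[\,|Y|+Y_2\mid\mc F\big].\]
If $|R|\le n/(64C_0)$, then the last term is at least $-\mu/32$. Otherwise, the unchanged pairs inside $R$ give $Y$ conditional variance $\Omega(\theta n)$. Comparing second and fourth moments then gives
\[\E[|Y|\mid\mc F]\ge\tfrac12\E\big[|Y-\E[Y\mid\mc F]|\mid\mc F\big]\gtrsim\sqrt{\theta n}=\mu/\sqrt\theta.\]
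As $\theta=o(1)$, the last term is positive in this case. Finally, on $\mc T$ the conditional mean of $Y$ is at most $3B/2$ and its conditional variance is $O(\theta n)$. By Bernstein's inequality, truncating at $2B$ costs at most $n^{-10}$. This proves \eqref{eq:Y}.

\emph{Step 4: conclusion.} On $\mc T$ we have $\omega_0(A_x+A_y)\ge\omega_xA_x+\omega_yA_y-Bz$. Substituting \eqref{eq:Y} into \eqref{eq:sym} and using the symmetry once more,
\[2\mc G\ge\tfrac12\E[\omega_xA_x]-\tfrac{\mu}{32}\E\omega_x-o(\mu).\]
The identity \eqref{eq:energy} remains true if we also condition on the earlier seeds, and then $\omega_x$ is determined. So Lemma~\ref{lem:invariant} gives $\E[\omega_xA_x]\ge\frac\mu4\E\omega_x-o(\mu)$. Thus
\[2\mc G\ge\tfrac\mu{16}\E\omega_x-o(\mu)\ge\tfrac\mu{16}\P[F_{j-1}\le Q]-o(\mu),\]
and the lemma follows from \eqref{eq:gain}.
\end{proof}

\section{Setup for the Algorithm}\label{sec:setup}

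Given $G$, let $J^G\in\mc J$ have entry $1$ on edges and $-1$ on non-edges. For the partition defined by $x\in\{\pm1\}^n$, the number of neighbors of $i$ in its own part minus the number in the other part is
\begin{equation}\label{eq:dictionary}
\frac12\Big(m_i(x,J^G)+x_i\sum_jx_j-1\Big).
\end{equation}
The algorithm first samples a uniform $d\in\{\pm1\}^n$ and sets $J_{ij}=d_id_jJ^G_{ij}$. Then $J$ and $d$ are uniform and independent. Let $h_0=2H+2$, and call $x$ a \emph{solution} if
\[|\ip{x,d}|\le1\qquad\text{and}\qquad m_i(x,J)\ge h_0\ \text{ for all }i.\]
By \eqref{eq:dictionary}, if $x$ is a solution then $(d_ix_i)_{i}$ defines an $H$-friendly equipartition of $G$. We set
\[h=h_0+L^{14},\qquad s=2h^6,\qquad K=s^3,\qquad\Lambda=4sL,\]
and take the constant $c$ in Theorem~\ref{thm:main} small enough that $K\le n^{c_1}$. From now on $\Steer$ is run with these values of $h$ and $K$.

The algorithm also samples a partition $[n]=V_0\cup U_1\cup\cdots\cup U_s$. Each vertex independently joins $V_0$ with probability $1/2$ and joins each $U_a$ with probability $1/(2s)$. Write $U=[n]\setminus V_0$. Let
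\[\mc L=\{u/v:u,v\in\mathbb Z,\ 1\le v\le2n,\ |u|\le v/2\},\]
so that $|\mc L|\le5n^2$.

\begin{definition}\label{def:promising}
Given $J$, $d$, and the partition, let $\P_J$ be the law of the following experiment. Choose $\lambda\in\mc L$ uniformly. Choose $b\sim N_\lambda(d)$ on $V_0$, and choose $b$ uniformly on $U$. Let $x=\Steer(J,b)$. We call $(x,b)$ \emph{promising} if $x$ satisfies \ref{S1} and \ref{S2} and the following hold:
\begin{enumerate}[label=\textbf{P\arabic*}]
\item\label{P1} $|\ip{x,d}|\le L^{13}$;
\item\label{P2} $\ip{x,b}_{U_a}\ge K\sqrt n/(3s)$ for all $a\in[s]$;
\item\label{P3} $|\sum_{j\in U_a}J_{vj}x_j|\le|(Jx)_v|+L\sqrt n$ for all $v\in[n]$ and $a\in[s]$.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:trial}
A \emph{label} is a sequence $S=(v_1,\ldots,v_s)$ of distinct vertices together with signs $\sigma\in\{\pm1\}^s$. Its \emph{hidden pairs} are the pairs $\{v_a,j\}$ with $a\in[s]$ and $j\in U_a\setminus S$. Define $g\in\{\pm1\}^{U\setminus S}$ by $g_j=\sigma_aJ_{v_aj}$ for $j\in U_a\setminus S$. For a vector $x$, let $\tilde x$ be obtained from $x$ by setting $\tilde x_{v_a}=\sigma_a$ for every $a$.

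A \emph{trial} with this label does the following. Form $J^\flat$ from $J$ by resampling the entries on the hidden pairs. Choose $b$ as in Definition~\ref{def:promising}, except that $b\sim N_{1/2}(g)$ on $U\setminus S$. Compute $x=\Steer(J^\flat,b)$ and return $\tilde x$.
\end{definition}

In the next two lemmas, ``with high probability'' refers to the choice of $J$, $d$, and the partition.

\begin{lemma}\label{lem:balance}
With high probability, $\P_J[(x,b)\text{ is promising}]\ge\exp(-L^{10})$.
\end{lemma}

\begin{lemma}\label{lem:repair}
With high probability, there is a label whose trial returns a solution with probability at least $e^{-4\Lambda}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} given Lemma~\ref{lem:repair}]
Run $\lceil e^{6\Lambda}\rceil$ independent trials with uniformly random labels, and test whether each result is a solution. There are at most $(2n)^s\le e^{\Lambda/2}$ labels. So under the conclusion of Lemma~\ref{lem:repair}, each trial succeeds with probability at least $e^{-5\Lambda}$, and with high probability one of them does. The running time is $e^{6\Lambda}\exp(K^{O(1)})=\exp((H\log n)^{O(1)})$.
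\end{proof}

\section{Tuning via Reverse Hypercontractivity}\label{sec:tools}

We use two known inequalities. The first is due to Borell \cite{Bor}.

\begin{theorem}[{\cite[Corollary~3.3]{MORSS}}]\label{thm:reverse}
Let $b$ be a uniform sign vector and let $g\sim N_\lambda(b)$. If $f_1,f_2\ge0$, $p,q<1$, and $\lambda^2\le(1-p)(1-q)$, then $\E f_1(b)f_2(g)\ge\|f_1\|_p\|f_2\|_q$.
\end{theorem}

The case of negative $\lambda$ follows from that of positive $\lambda$ by negating $g$. Take $p=1-2\lambda^2$ and $q=1/2$. For functions with values in $[0,1]$ and $|\lambda|\le1/2$, we obtain
\begin{equation}\label{eq:reverse}
\E f_1(b)f_2(g)\ge(\E f_1)^{1+4\lambda^2}(\E f_2)^2.
\end{equation}
Note that the pair $(b,g)$ has the same law if $g$ is uniform and $b\sim N_\lambda(g)$.

The second result combines Talagrand's minoration and concentration inequalities for Bernoulli processes. Both are stated in \cite[Section~2]{BL}.

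\begin{theorem}\label{thm:talagrand}
Let $y_1,\ldots,y_m$ be vectors with $\|y_i\|_2\le\rho$ and $\|y_i\|_\infty\le2$, and with $\|y_i-y_j\|_2\ge\rho'$ for all $i\ne j$. Let $Z=\max_i\ip{y_i,g}$ for a uniform sign vector $g$. Then $\E Z\gtrsim\min(\rho'\sqrt{\log m},\rho'^2)$, and $\P[|Z-\E Z|\ge u]\le2\exp(-\Omega(u^2/\rho^2))$ for all $u>0$.
\end{theorem}

The next lemma converts a large inner product with a random input into a prescribed inner product with a given vector.

\begin{lemma}\label{lem:tune}
Let $V\subseteq[n]$, $M\ge L$, and $\rho>0$. Consider a random experiment which takes an input $b\in\{\pm1\}^V$ and produces a vector $y\in\mathbb Z^V$, an integer $t$, and an event $\mc E$. Suppose that $\mc E$ implies
\[\|y\|_2\le\rho\qquad\text{and}\qquad2\sqrt M\,|t|<\ip{y,b}\le2n,\]
and that $\mc E$ has probability $\pi\ge e^{-M}$ when $b$ is uniform. Then the following holds for all but an $n^{-10}$ fraction of $g\in\{\pm1\}^V$. If $\lambda\in\mc L$ is uniform and $b\sim N_\lambda(g)$, then
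\[\P\big[\mc E\text{ and }|\ip{y,g}-t|\le L\rho\big]\ge n^{-16}\pi.\]
\end{lemma}
\begin{proof}
On $\mc E$ the pair $(t,\ip{y,b})$ takes at most $5n^2$ values. So for uniform $b$ there is a value $(t_0,W)$ such that the event $\mc E'=\mc E\cap\{t=t_0,\ip{y,b}=W\}$ has probability $\pi'\ge\pi/(5n^2)\ge e^{-4M}$. Let $\lambda=t_0/W$. Then $\lambda\in\mc L$ and $4\lambda^2\le1/M$.

Let $g$ be uniform and $b\sim N_\lambda(g)$. Let $\mc E''$ be the event that $\mc E'$ holds and $|\ip{y,g}-t|\le L\rho$. Given $b$ and the outcome of the experiment, we have $g\sim N_\lambda(b)$. On $\mc E'$ the conditional mean of $\ip{y,g}$ is therefore $\lambda W=t$, and Hoeffding's inequality gives $\P[\mc E'\setminus\mc E'']\le2e^{-L^2/2}\pi'$.

Let $\Gamma=\{g:\P[\mc E''\mid g]<n^{-11}\pi'\}$, and let $\beta$ be its density. Apply \eqref{eq:reverse} with $f_1(b)=\P[\mc E'\mid b]$ and $f_2=\one_\Gamma$. Since $(\pi')^{4\lambda^2}\ge e^{-4}$, we find
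\[n^{-11}\pi'\beta\ge\P[\mc E'',\,g\in\Gamma]\ge\big(e^{-4}\beta^2-2e^{-L^2/2}\big)\pi'.\]
This forces $\beta<n^{-10}$. A uniform element of $\mc L$ equals $\lambda$ with probability at least $1/(5n^2)$, and the lemma follows.
\end{proof}

\section{Eliminating the Imbalance}\label{sec:balance}

In this section we prove Lemma~\ref{lem:balance}. For fixed $J$, let $\P_0$ be the law of $(x,b)$ when $b$ is uniform and $x=\Steer(J,b)$. Let $\mc S$ be the event that \ref{S1}, \ref{S2}, and \ref{S3} hold. By Theorem~\ref{thm:steer}, with high probability $J$ satisfies $\P_0[\mc S]\ge1/2$. Fix such a $J$.

\subsection{Choosing a scale}
For $R\ge0$ let
\[\pi(R)=\max_{z\in\{\pm1\}^n}\P_0[\mc S,\ \dist(x,z)\le R].\]
We have $\pi(n)\ge1/2$. If $\mc S$ holds and $\dist(x,z)\le\sqrt n$, then $\ip{z,b}\ge(K-2)\sqrt n$. Hence $\pi(\sqrt n)\le e^{-K^2/4}$, which is much smaller than $e^{-L^8}$. There are at most $L$ numbers of the form $R=n2^{-i}\ge\sqrt n$. So one of them satisfies
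\[\pi(R/2)\le e^{-L^7}\pi(R),\]
and the largest such $R$ has $\pi(R)\ge e^{-L^8}$. Fix this $R$ and a center $z$ attaining $\pi(R)$. Both depend only on $J$.

Let $\nu$ be $\P_0$ conditioned on $\mc S$ and $\dist(x,z)\le R$, and write $\delta=x-z$. Every Hamming ball of radius $R/2$ contains $x$ with $\nu$-probability at most $e^{-L^7}$. Moreover $\P_0[\ip{z,b}\ge K\sqrt n/2]\le e^{-K^2/8}$, so $\ip{\delta,b}\ge K\sqrt n/2$ with $\nu$-probability $1-o(1)$.

\subsection{Splitting the coordinates}
For the purposes of the analysis, we independently assign each vertex of $U$ to a block $V_j$, $j\ge1$, with probability $2^{-j}$. Thus a given vertex lies in $V_j$ with probability $2^{-j-1}$ for every $j\ge0$. Let $R_j=2^{-j}R$ and $\rho_j=2\sqrt{R_j}$. Let $\ell$ be the largest integer with $R_\ell\ge L^{12}$, so that $1\le\ell\le\log_2n\le2L$.

Let $\mc E$ be the event that $\mc S$, \ref{P2}, and \ref{P3} hold, that $\dist(x,z)\le R$, and that:
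\begin{itemize}
\item $\ip{\delta,b}_{V_0}\ge K\sqrt n/8$;
\item $\delta$ has at most $R_j$ nonzero entries in $V_j$ for each $0\le j\le\ell$, so that $\|\delta|_{V_j}\|_2\le\rho_j$;
\item $\delta$ has at most $R_\ell$ nonzero entries outside $V_0\cup\cdots\cup V_\ell$.
\end{itemize}
Fix any $(x,b)$ in the support of $\nu$ with $\ip{\delta,b}\ge K\sqrt n/2$. By the Chernoff and Hoeffding bounds, these conditions hold with probability $1-o(1)$ over the random sets $U_a$ and $V_j$. So with high probability $\nu(\mc E)\ge1/2$.

Call two vectors \emph{separated} if they differ in at least $R_j/8$ coordinates of $V_j$ for each $1\le j\le\ell$. Two independent samples from $\nu$ are at distance greater than $R/2$ except with probability $e^{-L^7}$. Two fixed vectors at such a distance are separated except with probability $e^{-\Omega(L^{12})}$. By Markov's inequality, with high probability the sets are such that two independent samples from $\nu$ fail to be separated with probability at most $e^{-L^7/2}$.

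We fix sets $U_a$ and $V_j$ with these two properties. Only $d$ remains random.

\subsection{Tuning one block at a time}
We introduce auxiliary uniform vectors $a_j\in\{\pm1\}^{V_j}$ for $1\le j\le\ell$. They will serve as the inputs in Lemma~\ref{lem:tune}. Let $\mc W_j$ be the event that $\ip{\delta,a_j}_{V_j}\ge L^2\rho_j$.

\begin{claim}\label{clm:width}
For all but an $n^{-9}$ fraction of $(a_1,\ldots,a_\ell)$, we have $\nu(\mc E\cap\mc W_1\cap\cdots\cap\mc W_\ell)\ge e^{-3L^6}$.
\end{claim}
\begin{proof}
Let $m=\lceil e^{L^5}\rceil$. Suppose that $a_1,\ldots,a_{j-1}$ are fixed and that $\mc E'=\mc E\cap\mc W_1\cap\cdots\cap\mc W_{j-1}$ has $\nu(\mc E')\ge e^{-3L^6}$. Draw $m$ independent samples from $\nu(\cdot\mid\mc E')$. They are pairwise separated except with probability $m^2e^{6L^6-L^7/2}$. When they are, the restrictions to $V_j$ of the corresponding vectors $\delta$ satisfy the hypotheses of Theorem~\ref{thm:talagrand} with $\rho=\rho_j$ and $\rho'=\rho_j/\sqrt8$. Since $\rho_j\ge L^6$, the expected maximum of $\ip{\delta,a_j}_{V_j}$ over the samples is $\Omega(L^{5/2}\rho_j)$.

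By concentration, some sample lies in $\mc W_j$ except with probability $O(e^{-L^4})$ over the samples and $a_j$. So for all but an $n^{-10}$ fraction of $a_j$, this happens with probability at least $1/2$ over the samples. For such $a_j$ we have $\nu(\mc W_j\mid\mc E')\ge1/(2m)$. The claim follows by induction, since $\frac12(2m)^{-\ell}\ge e^{-3L^6}$.
\end{proof}

Fix an integer $t$ with $|t|\le L\sqrt n$. For $0\le j\le\ell$ define
\[e_j=\ip{\delta,d}_{V_0\cup\cdots\cup V_j}-t,\qquad\mc E_j=\mc E\cap\{|e_j|\le L\rho_j\}\cap\mc W_{j+1}\cap\cdots\cap\mc W_\ell,\qquad p_j=e^{-L^9}n^{-17(j+1)}.\]
Recall that $\P_J$ depends on $d$ only through $d|_{V_0}$.

\begin{claim}\label{clm:blocks}
For each $0\le j\le\ell$, we have $\P_J[\mc E_j]\ge p_j$ for all but a fraction $\eps_j\le3\cdot2^jn^{-9}$ of the choices of $d|_{V_0\cup\cdots\cup V_j}$ and $a_{j+1},\ldots,a_\ell$.
\end{claim}
\begin{proof}
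For $j=0$, fix $a_1,\ldots,a_\ell$ satisfying the conclusion of Claim~\ref{clm:width}. Then $\mc E\cap\mc W_1\cap\cdots\cap\mc W_\ell$ has $\P_0$-probability at least $e^{-L^9}$. Apply Lemma~\ref{lem:tune} to this event, with input $b|_{V_0}$, vector $y=\delta|_{V_0}$, target $t$, $M=L^9$, and $\rho=\rho_0$. The hypothesis holds because $2L^{9/2}|t|<K\sqrt n/8$. With $g=d|_{V_0}$, the experiment in the conclusion of the lemma is exactly $\P_J$. This proves the case $j=0$ with $\eps_0\le n^{-9}+n^{-10}$.

Now assume the claim for some $j<\ell$. Fix $d|_{V_0\cup\cdots\cup V_j}$ and $a_{j+2},\ldots,a_\ell$ such that $\P_J[\mc E_j]\ge p_j$ for at least half of the choices of $a_{j+1}$. This excludes a fraction at most $2\eps_j$. Consider the following experiment with input $a_{j+1}$. If $\P_J[\mc E_j]\ge p_j$, declare success and draw $(x,b)$ from $\P_J[\,\cdot\mid\mc E_j]$. Otherwise declare failure.

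Apply Lemma~\ref{lem:tune} to the event of success, with $y=\delta|_{V_{j+1}}$, target $-e_j$, $M=L$, and $\rho=\rho_{j+1}$. The hypothesis holds because on success
\[2\sqrt L\,|e_j|\le2\sqrt2\,L^{3/2}\rho_{j+1}<L^2\rho_{j+1}\le\ip{y,a_{j+1}}.\]
Hence for all but an $n^{-10}$ fraction of $d|_{V_{j+1}}$, there is a distribution on $a_{j+1}$ under which the experiment succeeds and returns an element of $\mc E_{j+1}$ with probability at least $n^{-16}/2$. The event $\mc E_{j+1}$ does not depend on $a_{j+1}$. For every input, the experiment returns an element of $\mc E_{j+1}$ with probability at most $\P_J[\mc E_{j+1}]/p_j$. Therefore $\P_J[\mc E_{j+1}]\ge p_{j+1}$. We obtain $\eps_{j+1}\le2\eps_j+n^{-10}$, which gives the stated bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
Since $\eps_\ell\le3n^{-8}$, with high probability $d$ satisfies $\P_J[\mc E_\ell]\ge p_\ell$ for all integers $|t|\le L\sqrt n$ simultaneously. With high probability $t=-\ip{z,d}$ is such an integer. For this $t$, the event $\mc E_\ell$ implies
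\[|\ip{x,d}|=|\ip{\delta,d}-t|\le L\rho_\ell+2R_\ell\le L^{13},\]
because $R_\ell<2L^{12}$. So $\mc E_\ell$ implies that $(x,b)$ is promising. Finally, $p_\ell\ge\exp(-L^{10})$.
\end{proof}

\section{Repairing the Remaining Vertices}\label{sec:repair}

In this section we deduce Lemma~\ref{lem:repair} from Lemma~\ref{lem:balance}. Given a label, let $J^0$ be $J$ with the entries on the hidden pairs replaced by $0$. Each vertex outside $S$ lies in at most one hidden pair, and
\begin{equation}\label{eq:hidden}
m_{v_a}(\tilde x,J)=m_{v_a}(\tilde x,J^0)+\ip{x,g}_{U_a\setminus S}.
\end{equation}
We say that $(x,b)$ \emph{fits} the label if the following hold:
\begin{enumerate}[label=\textbf{F\arabic*}]
\item\label{F1} $|\ip{\tilde x,d}|\le1$;
\item\label{F2} $m_j(\tilde x,J^0)\ge h_0+1$ for all $j\notin S$;
\item\label{F3} $m_v(\tilde x,J^0)\ge-L^2\sqrt n$ for all $v\in S$;
\item\label{F4} $\ip{x,b}_{U_a\setminus S}\ge s^2\sqrt n/4$ for all $a\in[s]$.
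\end{enumerate}
These conditions do not involve the hidden entries.

\begin{claim}\label{clm:fit}
If $\|J\|\le C_0\sqrt n$, then every promising pair $(x,b)$ fits some label.
\end{claim}
\begin{proof}
Call $v$ \emph{light} if $|(Jx)_v|\le2C_0\sqrt n$. At most $n/4$ vertices are not light. By \ref{S1}, every vertex with margin below $h$ is light. At least $n/2$ vertices have $x_id_i=\sgn\ip{x,d}$. Flip $\lfloor|\ip{x,d}|/2\rfloor\le L^{13}/2$ light vertices among them to obtain $\tilde x$, which satisfies \ref{F1}.

Let $S$ consist of the flipped vertices and the vertices with $m_i(x,J)<h$, padded with further light vertices to have size exactly $s$. This is possible by \ref{S2}. Order $S$ arbitrarily and let $\sigma=\tilde x|_S$. For $j\notin S$ we have $m_j(\tilde x,J^0)\ge h-L^{13}-1$, which gives \ref{F2}. By \ref{P3}, for $v\in S$ we have $|(J^0\tilde x)_v|\le(4C_0+L)\sqrt n+3s$, which gives \ref{F3}. Finally \ref{F4} follows from \ref{P2} and $K=s^3$.
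\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
For each label let $q=\P_J[(x,b)\text{ fits the label}]$. By Lemma~\ref{lem:balance} and Claim~\ref{clm:fit}, with high probability some label has $q\ge\exp(-L^{10})(2n)^{-s}$. Let $\bar q$ be the average of $q$ over the hidden entries, with $J^0$, $d$, and the partition held fixed. By Markov's inequality and a union bound, with probability at least $1-1/n$ every label has $q\le n(2n)^s\bar q$. So with high probability some label has
\[\bar q\ge\exp(-L^{10})(2n)^{-2s}n^{-1}\ge e^{-\Lambda}.\]

Now fix a label, and fix $J^0$, $d$, and the partition so that $\bar q\ge e^{-\Lambda}$. The vector $g$ is still uniform. We will show that for all but an $e^{-\Lambda}$ fraction of $g$, the trial returns a solution with probability at least $e^{-4\Lambda}$. A union bound over the at most $e^{\Lambda/2}$ labels then completes the proof.

The pair $(x,b)$ produced by the trial depends on $g$ only through $b|_{U\setminus S}\sim N_{1/2}(g)$. When $g$ is uniform, so is $b|_{U\setminus S}$, and then $(x,b)$ fits the label with probability exactly $\bar q$. Let $\mc F$ be the event that it fits. Let $\mc F'$ be the event that it fits and that $\ip{x,g}_{U_a\setminus S}\ge s^2\sqrt n/16$ for all $a$. On $\mc F'$ the vector $\tilde x$ is a solution. Indeed, \ref{F1} gives the balance condition, \ref{F2} handles the vertices outside $S$, and \ref{F3} together with \eqref{eq:hidden} handles those in $S$.

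Given $(x,b)$ we have $g\sim N_{1/2}(b|_{U\setminus S})$. So by \ref{F4} and Hoeffding's inequality,
\[\P[\mc F\setminus\mc F']\le s\exp(-s^4/512)\le e^{-10\Lambda}.\]
Let $\Gamma=\{g:\P[\mc F'\mid g]<e^{-4\Lambda}\}$, and let $\beta$ be its density. By \eqref{eq:reverse} with $\lambda=1/2$,
\[e^{-4\Lambda}\beta\ge\P[\mc F',\,g\in\Gamma]\ge e^{-2\Lambda}\beta^2-e^{-10\Lambda}.\]
This forces $\beta<e^{-\Lambda}$, as required.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{A Lower Bound for Low-Degree Polynomials}\label{sec:lower}

We follow the strategy of Huang and Sellke \cite{HS}: a stable algorithm whose solutions are isolated must keep the same output under noise for implausibly long. In this section $J=J^G$. By \eqref{eq:dictionary}, all margins of an $H$-friendly equipartition are at least $2H$. Let $\kappa=H^2/(16L)$.

\begin{lemma}\label{lem:isolated}
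With high probability, any two distinct vectors $x,x'$ whose margins are all at least $H$ satisfy $\dist(x,x')\ge\kappa$.
\end{lemma}
\begin{proof}
By Hoeffding's inequality and a union bound, with high probability $\sum_{i,j\in T}J_{ij}x_ix_j\le4|T|^{3/2}\sqrt L$ for all $T$ and $x$. If $T$ is the set where $x$ and $x'$ differ, then
\[2H|T|\le\sum_{i\in T}\big(m_i(x,J)+m_i(x',J)\big)=2\sum_{i,j\in T}J_{ij}x_ix_j.\]
Hence $|T|\ge\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $P=(P_1,\ldots,P_n)$. Call $J$ \emph{good} if the event in the theorem holds, the conclusion of Lemma~\ref{lem:isolated} holds, and $\|J\|\le C_0\sqrt n$. Suppose for contradiction that $J$ is good with probability at least a constant $p>0$ for infinitely many $n$. Then $H\le C_0\sqrt n$. Let $f_x$ be the indicator that $J$ is good and $\sgn P(J)=x$. Let $\mathrm T_\rho$ be the noise operator, which multiplies Fourier coefficients of degree $i$ by $\rho^i$.

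Let $\eps>0$ be a small constant and let $\eta=\eps\kappa/(Dn)$, so that $\eta\le1/4$. Form $J'$ by resampling each entry of $J$ with probability $\eta$. Since $\mathrm T_{1-\eta}$ is positive semidefinite and fixes constants, $J$ and $J'$ are both good with probability at least $p^2$. In that case let $x,x'$ be the two sign vectors.

The Fourier expansion gives $\E\|P(J)-P(J')\|_2^2\le2\eta D\,\E\|P\|_2^2=O(\eps\kappa)$. So the probability that both matrices are good and $\dist(x,x')\ge\kappa$ is $O(\eps)$. Given a good $J'$, each $m_i(x',J)$ has mean at least $3H/2$ and variance at most $2\eta n\le\eps H^2/(8L)$. By Bernstein's inequality and $H\ge(\log n)^2$, these margins are all at least $H$ with high probability. In the remaining cases Lemma~\ref{lem:isolated} gives $x=x'$. Thus for small $\eps$,
\[\sum_x\E[f_x\,\mathrm T_{1-\eta}f_x]\ge p^2/2.\]
Let $k=\lceil1/\eta\rceil$, which is $o(n)$ because $D=o(\kappa)$. Since $\sum_x\E f_x^2\le1$, Jensen's inequality applied to the eigenvalues of $\mathrm T_{1-\eta}$ gives
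\[\sum_x\E[f_x\,\mathrm T_{1/2}f_x]\ge\sum_x\E[f_x\,\mathrm T_{1-\eta}^kf_x]\ge(p^2/2)^k=e^{-o(n)}.\]

On the other hand, hypercontractivity gives $\E[f_x\,\mathrm T_{1/2}f_x]\le(\E f_x)^{4/3}$ \cite[Section~9.5]{OD}. So the left side is at most $\max_x(\E f_x)^{1/3}$. To bound $\E f_x$, let $I$ be a set of $\lfloor n/2\rfloor$ vertices and condition on the submatrix indexed by $I$. We may assume that it has norm at most $C_0\sqrt n$, since otherwise $f_x=0$. Then at least half of the vertices $i\in I$ have $|\sum_{j\in I}J_{ij}x_j|\le2C_0\sqrt n$. Each of them independently has negative margin with probability $\Omega(1)$. Hence $\E f_x\le e^{-\Omega(n)}$, which is a contradiction.
\end{proof}

\end{document}
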